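\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,mathrsfs}
\usepackage[top=3cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Examples}[Theorem]{Examples}

\begin{document}

\title[Graphical small cancellation groups with bounded pieces]{A short proof of relative hyperbolicity for graphical small cancellation groups with bounded pieces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. Han showed that the Cayley graph of a graphical $Gr'(\frac16)$ group is asymptotically tree-graded with respect to the embedded components of the defining graph exactly when the lengths of the pieces are bounded. We give a short proof that works directly from the definition of a tree-graded space. Euler's formula and Sperner's parity argument replace the classification of combinatorial triangles and quadrangles, the contraction estimates, and the criteria of Dru\c{t}u and Sapir.
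\end{abstract}

\maketitle

\section{Introduction}

Relatively hyperbolic groups go back to Gromov \cite{G87}. Dru\c{t}u, Osin and Sapir \cite{DS05} showed that they can be recognized from their asymptotic cones by means of the following notion.

\begin{Definition}[tree-graded spaces]\label{def:TreeGraded}
A complete geodesic space is \textit{tree-graded} with respect to a family $\mathcal P$ of closed geodesic subsets when
\begin{itemize}
\item[$(T_1)$] different members of $\mathcal P$ share at most one point, and
\item[$(T_2)$] each simple geodesic triangle lies in a member of $\mathcal P$.
\end{itemize}
\end{Definition}

A space is \textit{asymptotically tree-graded} with respect to a family of subsets when all of its asymptotic cones are tree-graded with respect to the limits of these subsets (see Section \ref{subsection:Cones}). For the Cayley graph of a finitely generated group and the left cosets of finitely many subgroups, this is equivalent to relative hyperbolicity.

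Graphical small cancellation theory, also due to Gromov \cite{G03}, associates a group $G(\Gamma)$ to a graph $\Gamma$ labelled by a set $S$. Under the $Gr'(\frac16)$ condition, the Cayley graph $\mathscr G(G(\Gamma),S)$ contains convex copies of the components of $\Gamma$, called \textit{embedded components}. Our purpose is to give a simple proof of the following theorem of Han.

\begin{Theorem}[{\cite[Theorem 1.3]{H20}}]\label{thm:Main}
Let $\Gamma$ be a $Gr'(\frac16)$-labelled graph with label set $S$, and let $\mathcal A$ be the family of its embedded components. The following are equivalent:
\begin{enumerate}
\item $\mathscr G(G(\Gamma),S)$ is asymptotically tree-graded with respect to $\mathcal A$;
\item the lengths of the pieces of $\Gamma$ are bounded.
\end{enumerate}
\end{Theorem}

For finite $S$, Han combines this with \cite[Proposition 5.1]{D09} to show that if the pieces are bounded, then $G(\Gamma)$ is hyperbolic relative to automorphism groups of components of $\Gamma$.

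The proof in \cite{H20} verifies a criterion taken from \cite{DS05,D09}. It shows that embedded components are strongly contracting, approximates bigons in the cone by fat quadrangles, and then passes from bigons to triangles. Its case analysis relies on Strebel's classification of triangles \cite{S90} and on the classification of special quadrangles by Arzhantseva, Cashen, Gruber and Hume \cite{ACGH19}.

None of these steps is needed here. We quote only two basic facts of graphical small cancellation theory, both of which are also used in \cite{H20}: components embed convexly, and closed paths bound reduced diagrams. Neither fact involves a bound on the pieces. The argument does not require $S$ to be finite, and it gives $(T_2)$ for all simple closed curves.

The ingredients have precedents. Lemma \ref{lemma:Euler} is a form of the classical count behind the linear isoperimetric inequality for $C(7)$ presentations \cite{S90,dG15}. Gruber and Sisto \cite{GS18} used such an inequality to show that coning off the embedded components gives a hyperbolic space. Proposition \ref{prop:TwoComponents} is analogous to Osin's bound on isolated components \cite{O06}, and Yu \cite[Theorem 4.4]{Y26} obtains a similar bound for a single embedded component from an Euler count. The device of minimizing a diagram over all choices of a side inside a component also appears in \cite[Proposition 3.3]{H20}. Our treatment of $(T_2)$ is modelled on the known facts that hyperbolic groups have diagrams of logarithmic radius, and that sublinear radius forces all asymptotic cones to be trees (see \cite[Section 5.2]{R06}). The colouring argument is Sperner's \cite{S28}.

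\vspace{.5em}
\noindent\textbf{Outline of the proof.}
Suppose that the pieces are bounded. We prove two estimates in the Cayley graph.
\begin{itemize}
\item[(I)] The $r$-neighborhoods of two different embedded components meet in a set of diameter $O(r+1)$.
\item[(II)] If a closed path of length $L$ is divided into three sides, then there is one embedded component that contains, for each pair of sides, a point within $O(\log L)$ of both.
\end{itemize}
Both come from Euler's formula and the inequality $\frac23+\frac27<1$. In an asymptotic cone, (I) gives $(T_1)$. By (II), some limit of embedded components passes as close as we like to three given points of a simple closed curve. By (I), this limit is determined by the first two points, so it contains the whole curve.

\vspace{.5em}
\noindent\textbf{The structure of this paper.}
Section \ref{section:Preliminaries} contains the definitions and the two quoted facts. In Section \ref{section:Proof} we prove (I) and (II), deduce Theorem \ref{thm:Main}, and close with two examples.

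\section{Preliminaries}\label{section:Preliminaries}

We write $N_r(A)$ and $\overline N_r(A)$ for the open and closed $r$-neighborhoods of a set $A$. Paths in graphs are edge paths, edges have length $1$, and $\overline p$ is the inverse of the path $p$. A path is \textit{reduced} if it does not backtrack. Logarithms are natural.

\subsection{Graphical small cancellation}

We use the conventions of \cite{dG15,GS18}. Let $\Gamma$ be a non-empty directed graph with edges labelled by elements of $S$. It may be infinite or disconnected. We assume that the labelling is reduced, meaning that reduced paths carry freely reduced words. Put
\[G(\Gamma)=\langle S\mid \text{labels of simple cycles of }\Gamma\rangle,\qquad X=\mathscr G(G(\Gamma),S).\]
All maps between labelled graphs preserve labels and directions.

\begin{Definition}
A \textit{piece} is a labelled path $p$ with freely reduced label that has two maps $\phi_1,\phi_2\colon p\to\Gamma$ such that $\phi_2\ne\eta\phi_1$ for every automorphism $\eta$ of $\Gamma$. The graph $\Gamma$ is \textit{$Gr'(\frac16)$-labelled} if $|p|<\frac16|c|$ whenever a piece $p$ is a subpath of a simple cycle $c$ of $\Gamma$.
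\end{Definition}

From now on $\Gamma$ is $Gr'(\frac16)$-labelled. In particular, no simple cycle of $\Gamma$ is a concatenation of fewer than $7$ pieces.

\begin{Lemma}[{\cite[Lemma 2.15]{GS18}}]\label{lemma:Convex}
Let $y$ be a vertex of a component $\Gamma_0$ of $\Gamma$, and let $x$ be a vertex of $X$. The unique map $\Gamma_0\to X$ sending $y$ to $x$ is an isometric embedding with convex image.
\end{Lemma}

These images are the \textit{embedded components}. They form a set $\mathcal A$ of subgraphs of $X$, and every vertex of $X$ lies in at least one of them. The next lemma is the usual geometric description of pieces (compare \cite[Lemma 2.5]{H20}).

\begin{Lemma}\label{lemma:Pieces}
The pieces are, as labelled paths, exactly the reduced paths of $X$ that lie in two different embedded components. Every such path is a geodesic.
\end{Lemma}

\begin{proof}
Consider maps $\phi_i\colon p\to\Gamma_i$ to components of $\Gamma$ and maps $f_i\colon\Gamma_i\to X$, for $i=1,2$, with $f_1\phi_1=f_2\phi_2$. By Lemma \ref{lemma:Convex}, every pair $\phi_1,\phi_2$ admits such $f_1,f_2$, and every path lying in two embedded components arises in this way.

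If $\phi_2=\eta\phi_1$ for an automorphism $\eta$, then $f_1=f_2\eta$ on $\Gamma_1$ by uniqueness, so $f_1(\Gamma_1)=f_2(\Gamma_2)$. Conversely, if these images agree, then $f_2^{-1}f_1\colon\Gamma_1\to\Gamma_2$ is an isomorphism carrying $\phi_1$ to $\phi_2$. It extends to an automorphism of $\Gamma$: use its inverse on $\Gamma_2$ if $\Gamma_2\neq\Gamma_1$, and the identity elsewhere. This proves the first assertion.

Since a simple cycle of $\Gamma$ is not a piece, the intersection of two different embedded components contains no simple cycle. It is also convex, so its reduced paths are geodesics.
\end{proof}

\subsection{Diagrams}

A \textit{diagram} for a closed path $c$ in $X$ is a finite contractible planar $2$-complex $D$ together with a combinatorial map from its $1$-skeleton to $X$. This map must take the boundary path $\partial D$ to $c$, and the boundary of each face $\Pi$ to a simple cycle in an embedded component $A_\Pi$. Thus faces are bounded by simple cycles of $D$, and $A_\Pi$ is unique by Lemma \ref{lemma:Pieces}. We call $D$ \textit{reduced} if $A_\Pi\ne A_{\Pi'}$ whenever two different faces $\Pi,\Pi'$ share an edge.

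\begin{Lemma}[{\cite[Lemma 2.13]{dG15}, \cite[Lemma 2.4]{GS18}}]\label{lemma:Diagram}
Every closed path in $X$ has a reduced diagram.
\end{Lemma}

In these references the condition is that the boundaries of two adjacent faces have no lifts to $\Gamma$ that agree on a common edge. This implies our condition: if $A_\Pi=A_{\Pi'}=f(\Gamma_0)$, then $f^{-1}$ provides such lifts.

We give vertices and paths of $D$ the same names as their images, and $d$ always denotes distance in $X$. Given a non-empty subgraph $Z$ of $\partial D$, call a vertex of $D$ a \textit{node} if it lies in $Z$ or has valence different from $2$. The nodes cut the $1$-skeleton into \textit{arcs}. The nodes and arcs are the vertices and edges of a connected plane graph $\Theta(D,Z)$, whose bounded faces are the faces of $D$. Each edge of $Z$ is an arc.

\subsection{Asymptotic cones}\label{subsection:Cones}

Fix a non-principal ultrafilter $\omega$ on $\mathbb N$, points $e_n\in X$, and numbers $l_n>0$ with $\lim_\omega l_n=\infty$. For sequences in $X$ put
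\[d_\omega((x_n),(y_n))=\lim_\omega\frac{d(x_n,y_n)}{l_n}.\]
The \textit{asymptotic cone} $\mathrm{Con}_\omega(X;(e_n),(l_n))$ consists of the sequences at finite distance from $(e_n)$, with sequences at distance $0$ identified. It is a complete geodesic space, and each of its points is represented by a sequence of vertices. For subsets $A_n\subseteq X$, the points represented by sequences $a_n\in A_n$ form a closed set $\lim_\omega A_n$.

Let $\mathcal A_\omega$ be the family of non-empty sets $\lim_\omega A_n$ with $A_n\in\mathcal A$. As in \cite{DS05,H20}, it is indexed by such sequences modulo $\omega$. Thus $\lim_\omega A_n$ and $\lim_\omega B_n$ are different members when $A_n\ne B_n$ $\omega$-almost surely (see Examples \ref{examples}). The members of $\mathcal A_\omega$ cover the cone. They are geodesic subsets, because embedded components are convex and limits of geodesics are geodesics. So statement (1) of Theorem \ref{thm:Main} means precisely that $\mathcal A_\omega$ satisfies $(T_1)$ and $(T_2)$ in every asymptotic cone of $X$.

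\section{The proof of the Theorem}\label{section:Proof}

Up to and including Lemma \ref{lemma:T2}, we assume that all pieces have length at most $M$, where $M\ge1$. Lemmas \ref{lemma:Convex} and \ref{lemma:Pieces} give the following.
\begin{itemize}
\item[$(P_1)$] If $A,B\in\mathcal A$ are different, any two vertices of $A\cap B$ are at distance at most $M$.
\item[$(P_2)$] If each arc of a face of a diagram lies in two different embedded components, then the face has at least $7$ arcs.
\end{itemize}

\subsection{Neighborhoods of embedded components}

In a finite plane graph, call a vertex \textit{exceptional} if its valence is less than $3$, and call a bounded face \textit{exceptional} if it has fewer than $7$ edges. The graph need not be connected, and it may have loops and multiple edges.

\begin{Lemma}\label{lemma:Euler}
A finite plane graph with at most $m$ exceptional vertices and faces in total has at most $21m$ edges and at most $14m$ non-exceptional vertices.
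\end{Lemma}

\begin{proof}
Let $V,E,F$ count the vertices, edges and bounded faces. At most $\frac23E$ vertices and at most $\frac27E$ bounded faces are non-exceptional. Euler's formula gives
\[E\le V+F\le\tfrac23E+\tfrac27E+m.\]
Hence $E\le21m$ and $\frac23E\le14m$.
\end{proof}

\begin{Proposition}\label{prop:TwoComponents}
Let $A,B\in\mathcal A$ be different, and let $x,y$ be vertices of $\overline N_r(A)\cap\overline N_r(B)$. Then $d(x,y)\le42M(4r+1)$.
\end{Proposition}

\begin{proof}
Take paths $u$ through $x$ and $v$ through $y$, each running from $A$ to $B$ and of length at most $2r$. Consider all closed paths $av\overline b\overline u$ with $a$ a path in $A$ and $b$ a path in $B$. Among all reduced diagrams for all these paths, choose $D$ with the fewest edges. Let $Z=u\cup v\subseteq\partial D$ and $\Theta=\Theta(D,Z)$.

We claim that every arc $e$ not in $Z$ lies in two different embedded components. Along each of the two sides of $e$ runs a face $\Pi$, the path $a$, or the path $b$. Accordingly $e$ lies in $A_\Pi$, $A$, or $B$. Since $D$ is reduced and $A\ne B$, the two sides give different components except in the following cases, or their analogues for $b$.
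\begin{itemize}
\item \textit{The path $a$ runs along one side, and a face $\Pi$ with $A_\Pi=A$ along the other.} Delete the interiors of $e$ and $\Pi$, and reroute $a$ along the rest of $\partial\Pi$.
\item \textit{The path $a$ runs along both sides.} Then $a=a_1ea_2\overline ea_3$ for a suitable orientation of $e$, and deleting the interior of $e$ splits $D$ into two parts. One part has boundary $a_2$. Keep the other part, and replace $a$ by $a_1a_3$.
\end{itemize}
Each case contradicts the minimality of $D$, which proves the claim. A node of valence $1$ outside $Z$ would produce the second case, so all nodes outside $Z$ have valence at least $3$.

By $(P_2)$, every exceptional face of $\Theta$ has an edge in $Z$. Now $Z$ has at most $4r+2$ vertices and at most $4r$ edges, and each of these edges lies on at most one face of $D$. By Lemma \ref{lemma:Euler}, there are at most $21(8r+2)$ arcs. By $(P_1)$, the ends of each arc are at distance at most $M$ in $X$. Since $x$ and $y$ are vertices of the connected graph $\Theta$, the bound follows.
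\end{proof}

\subsection{Closed paths and embedded components}

For $L\geq1$ put $\rho(L)=16M\log(30L)$.

\begin{Lemma}\label{lemma:Radius}
If $D$ is a reduced diagram for a closed path $c$ with $1\le|c|\le L$, then $d(w,c)\le\rho(L)$ for every vertex $w$ of $D$.
\end{Lemma}

\begin{proof}
Let $\Theta=\Theta(D,\partial D)$. Nodes outside $\partial D$ have valence at least $3$, because faces are bounded by simple cycles. Arcs outside $\partial D$ lie in two different embedded components, because $D$ is reduced. By $(P_2)$, every exceptional face has an edge in $\partial D$. Thus $\Theta$ has at most $2L$ exceptional vertices and faces.

The \textit{depth} of a node is the least number of arcs in a path from it to $\partial D$. Let $n_k$ be the number of nodes of depth at least $k$. Lemma \ref{lemma:Euler} gives $n_1\le28L$.

For $k\ge1$, let $\Theta_k$ be the subgraph of $\Theta$ induced on the nodes of depth at least $k$. Every point of $\Theta\setminus\Theta_k$ can be joined to $\partial D$ without meeting $\Theta_k$, so it lies in the unbounded face of $\Theta_k$. Hence the bounded faces of $\Theta_k$ are faces of $D$ disjoint from $\partial D$, and none of them is exceptional. A node of depth at least $k+1$ keeps all its arcs in $\Theta_k$, so it is not exceptional either. Lemma \ref{lemma:Euler}, applied to $\Theta_k$, gives
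\[n_{k+1}\le14(n_k-n_{k+1}),\qquad\text{that is,}\qquad n_{k+1}\le\tfrac{14}{15}\,n_k.\]
Therefore $n_k\le30L(\frac{14}{15})^k\le30L\exp(-k/15)$, and every node has depth at most $15\log(30L)$. By $(P_1)$, every vertex $w$ satisfies $d(w,c)\le M(15\log(30L)+1)\le\rho(L)$.
\end{proof}

In what follows, the index $i$ is read modulo $3$.

\begin{Proposition}\label{prop:Sperner}
Let $p_1p_2p_3$ be a closed path in $X$ of length at most $L$, where $L\ge1$. Then some $A\in\mathcal A$ contains vertices $w_1,w_2,w_3$ such that each $w_i$ is within $\rho(L)+1$ of both $p_i$ and $p_{i+1}$.
\end{Proposition}

\begin{proof}
If the three paths have a common vertex, take any embedded component containing it. Otherwise, let $q=q_1q_2q_3$ be a shortest closed path with each $q_i$ contained in the image of $p_i$. Each $q_i$ has positive length, since there is no common vertex. Moreover $q$ is a simple cycle, since a repeated vertex would allow us to shorten one side or two consecutive sides.

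Give colour $i$ to all vertices of $q_i$ except the last, and give every other vertex of $X$ the colour of a nearest vertex of $q$. This colours the vertices of a reduced diagram $D$ for $q$. By Lemma \ref{lemma:Radius}, a vertex of $D$ of colour $i$ is within $\rho(L)$ of $p_i$.

Say that an edge has \textit{type $i$} if its ends have colours $i$ and $i+1$. The path $\partial D$ has exactly one edge of type $1$. Since $\partial D$ is the sum modulo $2$ of the boundaries of the faces, some face $\Pi$ has an odd number of edges of type $1$. The cycle $\partial\Pi$ enters each colour as often as it leaves it, so its numbers of edges of the three types have the same parity. Thus $\partial\Pi$ has an edge of every type. Take $A=A_\Pi$, and let $w_i$ be an end of an edge of type $i$ in $\partial\Pi$.
\end{proof}

\subsection{$\mathcal A_\omega$ satisfies $(T_1)$ and $(T_2)$}

Fix a cone $Y=\mathrm{Con}_\omega(X;(e_n),(l_n))$.

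\begin{Lemma}\label{lemma:T1}
If $P,Q$ are different members of $\mathcal A_\omega$ and $x,y\in N_\varepsilon(P)\cap N_\varepsilon(Q)$, then $d_\omega(x,y)\le168M\varepsilon$. In particular, $(T_1)$ holds.
\end{Lemma}

\begin{proof}
Write $P=\lim_\omega A_n$ and $Q=\lim_\omega B_n$, and represent $x,y$ by vertices $x_n,y_n$. Proposition \ref{prop:TwoComponents} applies $\omega$-almost surely with $r=\varepsilon l_n$. Divide its conclusion by $l_n$ and pass to the limit. For $(T_1)$, let $\varepsilon\to0$.
\end{proof}

\begin{Lemma}\label{lemma:T2}
Every simple closed curve $\gamma$ in $Y$ lies in a member of $\mathcal A_\omega$. In particular, $(T_2)$ holds.
\end{Lemma}

\begin{proof}
Let $x_1,x_2,x_3$ be distinct points of $\gamma$, and let $\varepsilon>0$. We first find $P\in\mathcal A_\omega$ with
\begin{equation}\label{eq:Three}
x_1,x_2,x_3\in N_\varepsilon(P).\tag{$*$}
\end{equation}
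The three points cut $\gamma$ into closed subarcs $\gamma_1,\gamma_2,\gamma_3$ with $\gamma_i\cap\gamma_{i+1}=\{x_i\}$. By compactness, there is $\delta>0$ such that
\[\overline N_\delta(\gamma_i)\cap\overline N_\delta(\gamma_{i+1})\subseteq N_\varepsilon(x_i)\qquad\text{for all }i.\]
Subdivide $\gamma$ at finitely many points, including the $x_i$, so that consecutive points are less than $\delta$ apart. Represent each of these points by a sequence of vertices, and for each $n$ join consecutive representatives by geodesics. This gives closed paths $p_{1,n}p_{2,n}p_{3,n}$ with $\lim_\omega p_{i,n}\subseteq\overline N_\delta(\gamma_i)$. Their lengths are $\omega$-almost surely at most $Cl_n$ for some constant $C$.

Proposition \ref{prop:Sperner} provides components $A_n$ and vertices $w_{i,n}\in A_n$ within $\rho(Cl_n)+1$ of both $p_{i,n}$ and $p_{i+1,n}$. Since $\lim_\omega(\rho(Cl_n)+1)/l_n=0$, the sequence $(w_{i,n})$ represents a point of $\overline N_\delta(\gamma_i)\cap\overline N_\delta(\gamma_{i+1})$. So $P=\lim_\omega A_n$ satisfies \eqref{eq:Three}.

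Now fix $x_1,x_2$ and a positive $\varepsilon_0<d_\omega(x_1,x_2)/(168M)$. By Lemma \ref{lemma:T1}, at most one $P\in\mathcal A_\omega$ has $x_1,x_2\in N_{\varepsilon_0}(P)$. Hence the same $P$ satisfies \eqref{eq:Three} for every $x_3$ and every $\varepsilon\le\varepsilon_0$. As $P$ is closed, it contains $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
If the pieces are bounded, Lemmas \ref{lemma:T1} and \ref{lemma:T2} give $(T_1)$ and $(T_2)$ in every asymptotic cone.

If they are unbounded, Lemma \ref{lemma:Pieces} gives embedded components $A_n\ne B_n$ and vertices $x_n,y_n\in A_n\cap B_n$ with $l_n:=d(x_n,y_n)\to\infty$. In $\mathrm{Con}_\omega(X;(x_n),(l_n))$, the different members $\lim_\omega A_n$ and $\lim_\omega B_n$ of $\mathcal A_\omega$ share two points at distance $1$, so $(T_1)$ fails.
\end{proof}

\begin{Examples}\label{examples}
\textbf{1.} The indexing of $\mathcal A_\omega$ by sequences is needed for the implication $(1)\Rightarrow(2)$ to be true. Let $S=\{a,b\}$, and let $\Gamma_1$ be the bi-infinite line reading $\cdots aaa\cdots$. Form $\Gamma_2$ from a copy of $\Gamma_1$ by attaching an outgoing pendant $b$-edge at each vertex. Every $a^n$ is a piece of $\Gamma_1\sqcup\Gamma_2$. Yet this graph has the same Cayley graph as $\Gamma_1$, which has no pieces, and the two graphs give the same limit sets as subsets of any cone.

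\vspace{.5em}
\noindent\textbf{2.} The number $7$ in $(P_2)$ cannot be lowered to $6$. Let $\Gamma$ be a hexagon labelled by $abca^{-1}b^{-1}c^{-1}$. Its pieces have length at most $1$, so it just fails the $Gr'(\frac16)$ condition. The label is freely equal to the commutator of $ab$ and $cb$, so $G(\Gamma)\cong\mathbb Z^2*\mathbb Z$. The asymptotic cones of this group are not trees, while limits of hexagons are points. Hence $(T_2)$ fails.
\end{Examples}

\end{document}
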